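\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\kB}{k_{\mathrm{B}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}

\title{On the positivity of temperatures in the stochastic\\
thermomechanical Cucker--Smale model: a proof by It\^o's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
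\maketitle

\begin{abstract}
We give a short proof of the sharp positivity theorem of Ha, Hu, Ruggeri and Yang for the
stochastic thermomechanical Cucker--Smale model. According to this theorem, the temperatures
stay positive if every constituent has a heat capacity per cell of at least the Boltzmann
constant, and otherwise some temperature vanishes in finite time almost surely. The original
proof rests on Dirichlet forms, capacities and transition densities. Ours applies It\^o's
formula to three explicit functions, and it treats every initial state directly, including
the critical case. It also shows that, when positivity fails, the mean exit time is bounded
uniformly in the initial state and exactly one temperature vanishes at the exit time.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Cucker--Smale model~\cite{CS} is a standard description of flocking through the alignment
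of velocities. Ha and Ruggeri~\cite{HR} equipped its agents with temperatures, taking the
equations from the theory of homogeneous gas mixtures. Recently Ha, Hu, Ruggeri and
Yang~\cite{HHRY} added random exchanges of momentum and energy which respect both conservation
laws. Noise of this type also occurs in dissipative particle dynamics with energy
conservation~\cite{BM,Esp}.

Since the drift contains the inverse temperatures, the first question about the stochastic
model is whether a temperature can vanish. The answer is the positivity theorem
\cite[Theorem~3.1]{HHRY}: for connected exchange graphs, this is impossible precisely when
each constituent has heat capacity at least $\kB$ in a coarse-graining cell. The proof
in~\cite{HHRY}, which is the only one we know of, constructs two auxiliary diffusions from
Dirichlet forms and identifies them with the solution through a martingale problem. It then
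estimates the capacities of the boundary faces from above and below, applies a hitting theorem
for irreducible recurrent forms, and removes an exceptional set of initial states by means of
transition densities. The authors also observe that near a single face the temperature
resembles a Bessel process, but they leave this as a heuristic \cite[Remark~4.8]{HHRY}. The
obstacle to a direct argument lies at the corners of the state space, where the singular drift
produced by one cold constituent can push the temperature of another towards zero.

Similar problems are well understood for flat walls. C\'epa and L\'epingle~\cite{CL97,CL07}
showed that the singular drift of mutually repelling Brownian particles is integrable in time
and that multiple collisions do not occur. The work closest to ours is that of
L\'epingle~\cite{Lep}, who proved that a Brownian motion repelled by the faces of a convex
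polyhedron avoids the edges, and gave a condition for avoiding a face. He applies McKean's
martingale argument~\cite{McK} to the logarithm of the squared distance from an edge, together
with a change of measure and an induction over the edges. For related results, see~\cite{Dem}
on hitting the walls of a Weyl chamber, \cite{BS} on corners of reflected Brownian motion,
and~\cite{Inu} on a treatment of collisions by Dirichlet forms.

In this paper we prove the whole positivity theorem by stochastic calculus. From
\cite{CL97,CL07,Lep} we borrow the plan of first integrating the drift, by convexity, and then
using McKean's argument. Two further ingredients are needed here. First, the faces are curved.
We replace the squared distance by a quadratic form in the temperatures, built from the inverse
Gram matrix of their gradients, and we check that the errors due to curvature are integrable in
time. This disposes of corners and critical faces in one computation, with no change of measure
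and no induction. Second, the exit must be shown to occur with probability one. For this we
write down a bounded function on which the generator is bounded below by a positive constant.
It combines a power of one temperature with the classical exponential barrier of Hopf (see
\cite[Lemma~3.4]{GT}). None of the results just quoted is used in the proof. We need only local
existence and uniqueness for equations with smooth coefficients, It\^o's formula and optional
stopping.

The remaining sections are arranged as follows. In Section~\ref{sec:model} we recall the model
and normalise its noise. The theorem is stated in Section~\ref{sec:main} and proved in
Section~\ref{sec:pos}. Section~\ref{sec:concl} contains a brief summary.

\section{The model}\label{sec:model}
This section fixes the notation, which follows~\cite{HHRY}. As in the positivity theorem of
that paper, the frame is chosen so that the total momentum is zero.

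\subsection{The deterministic model}
There are $n\ge2$ constituents, indexed by $a\in[n]=\{1,\dots,n\}$. Each has a constant density
$\rho_a>0$ and a constant heat capacity $C_a>0$ per unit volume. The state
$x=((p_a)_a,(E_a)_a)$ lists the momenta $p_a=\rho_av_a\in\R^d$ and the energies $E_a\in\R$.
The temperatures and the entropy are
\begin{equation}\label{eq:T}
 T_a(x)=\frac1{C_a}\Big(E_a-\frac{|p_a|^2}{2\rho_a}\Big),\qquad
 \eta(x)=\sum_aC_a\log\frac{T_a(x)}{T_{\rm ref}},
\end{equation}
with a constant $T_{\rm ref}>0$. Note that each $T_a$ is a concave polynomial. Let
$\cG_\Lambda$ and $\cG_K$ be the Laplacians of two weighted graphs on $[n]$, whose symmetric
nonnegative weights $\Lambda_{ab}$ and $K_{ab}$ are the coefficients of momentum and energy
exchange. The deterministic system is
\[
 \dot x=\LL\nabla\eta(x),\qquad
 \LL=\tfrac1n(\cG_\Lambda\otimes I_d)\oplus\tfrac1n\cG_K .
\]
We make the following standing assumption.

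\smallskip
\noindent\textbf{Condition (C).} The edge sets $\{\Lambda_{ab}>0\}$ and $\{K_{ab}>0\}$ each
define a connected graph.

\subsection{The stochastic model}
For a cell of volume $V>0$, put
\[
 h=\frac{\kB}V,\qquad \eps_a=\frac h{C_a},\qquad \alpha_a=\frac1{\eps_a}.
\]
With a standard Brownian motion $\beta$ in $\R^{n(d+1)}$, the stochastic system is
\begin{equation}\label{eq:sde}
 dX=\LL\nabla\eta(X)\,dt+\sqrt{2h\LL}\;d\beta .
\end{equation}

\noindent$\bullet$ \textbf{State space:} Fix the total energy $E>0$ and set
\[
 \cM=\Big\{x:\ \sum_ap_a=0,\ \sum_aE_a=E\Big\},\qquad
 \cD=\{x\in\cM:\ T_a(x)>0\text{ for all }a\}.
\]
The affine space $\cM$ has dimension $m=(n-1)(d+1)$. By (C), the range of the symmetric positive
semidefinite matrix $\LL$ is the tangent space $T\cM$, so \eqref{eq:sde} is an equation on
$\cM$. The set $\cD$ is nonempty and open in $\cM$. It is bounded, because $0<E_a<E$ and
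$|p_a|^2<2\rho_aE$ on $\cD$. By concavity, $\overline\cD=\{x\in\cM:T_a(x)\ge0\text{ for all }a\}$.
For $z\in\overline\cD$ we write
\[
 S(z)=\{a\in[n]:\ T_a(z)=0\},
\]
so that $z\in\partial\cD$ if and only if $S(z)\ne\emptyset$.

The drift is smooth in $\cD$. Hence each initial state $X_0\in\cD$ determines a unique strong
solution on $[0,\tau)$, where
\[
 \tau_j=\inf\{t\ge0:\operatorname{dist}(X_t,\partial\cD)\le1/j\},\qquad
 \tau=\lim_{j\to\infty}\tau_j .
\]
If $\tau<\infty$, then $\tau_j<\tau$ for all $j$.

\medskip
\noindent$\bullet$ \textbf{Normalised coordinates:} Let the columns of $U$ be an orthonormal
basis of $T\cM$, and put $\sigma=\sqrt{h\LL}\,U$ and $B=U^\tp\beta$. Then $B$ is a standard
Brownian motion in $\R^m$, and $\sigma$ is an isomorphism of $\R^m$ onto $T\cM$ with
$\sigma\sigma^\tp=h\LL$ and $\sigma B=\sqrt{h\LL}\,\beta$. Fix $x^0\in\cM$ and identify $\cM$
with $\R^m$ through $y\mapsto x^0+\sigma y$. From now on, norms and derivatives refer to these
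coordinates. The $T_a$ remain concave polynomials, and \eqref{eq:sde} and its generator become
\begin{equation}\label{eq:norm}
 dX=\sum_b\alpha_b\frac{\nabla T_b}{T_b}(X)\,dt+\sqrt2\,dB,\qquad
 \cL f=\Delta f+\sum_b\alpha_b\frac{\nabla T_b\cdot\nabla f}{T_b}.
\end{equation}
For $f\in C^2(\cD)$, It\^o's formula shows that
\begin{equation}\label{eq:ito}
 M^f_t=f(X_t)-f(X_0)-\int_0^t\cL f(X_s)\,ds,\qquad t<\tau,
\end{equation}
is a continuous martingale when stopped at any $\tau_j$. In particular, for bounded $f$,
\begin{equation}\label{eq:dynkin}
 \EE\int_0^{t\wedge\tau_j}\cL f(X_s)\,ds\le\sup_\cD f-\inf_\cD f .
\end{equation}
We shall also use the chain rule $\cL\varphi(f)=\varphi'(f)\,\cL f+\varphi''(f)|\nabla f|^2$.

\section{Main result}\label{sec:main}
The following statement contains \cite[Theorem~3.1]{HHRY}. The subscript $x$ indicates the
initial state.

\begin{theorem}\label{thm:pos}
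Suppose that Condition~(C) holds.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Let $\max_a\eps_a\le1$. Then, for each $x\in\cD$, equation \eqref{eq:sde} has a unique
global strong solution starting at $x$, and almost surely all temperatures are positive at all
times.
\item Let $\max_a\eps_a>1$. Then $\sup_{x\in\cD}\EE_x\tau<\infty$. For each $x\in\cD$, the
following holds $\PP_x$-almost surely: $\tau$ is finite, the limit $X_{\tau-}$ exists and
belongs to $\partial\cD$, exactly one temperature vanishes at $X_{\tau-}$, and
$T_b(X_{\tau-})>0$ whenever $\eps_b\le1$.
\end{enumerate}
\end{theorem}
\noindent The proof is completed in Section~\ref{sec:proof}.

\begin{remark}
The bound on $\EE_x\tau$ and the words ``exactly one'' go beyond the statement in~\cite{HHRY}.
Thus two constituents never reach zero temperature together at the exit time, however small
their heat capacities are.
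\end{remark}

\section{Positivity of the temperatures}\label{sec:pos}
The argument has three parts, each based on one test function. The squared distance from a
point shows that the path has a limit at a finite exit time. A logarithm shows that this limit
lies on a single face, and that the face has $\eps_a>1$. Finally, a bounded function shows that
the exit does occur when there is such a face.

\subsection{The limit at the exit time}
For $z\in\overline\cD$, let $u_z(x)=|x-z|^2$. Concavity gives
$(x-z)\cdot\nabla T_b(x)\le T_b(x)-T_b(z)$. Inserting this in \eqref{eq:norm}, we obtain on
$\cD$
\begin{equation}\label{eq:u}
 \cL u_z\le k-2\sum_b\alpha_b\frac{T_b(z)}{T_b}\le k,\qquad k:=2m+2\sum_b\alpha_b .
\end{equation}

\begin{lemma}\label{lem:limit}
Almost surely on $\{\tau<\infty\}$, we have $\int_0^\tau T_b(X_s)^{-1}ds<\infty$ for all $b$,
and $X_{\tau-}$ exists and belongs to $\partial\cD$.
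\end{lemma}
\begin{proof}
Take $z\in\cD$, so that every $T_b(z)$ is positive. Apply \eqref{eq:dynkin} to $f=-u_z$, use
\eqref{eq:u}, and let $j\to\infty$. For each $t$, this gives
\[
 2\sum_b\alpha_bT_b(z)\,\EE\int_0^{t\wedge\tau}\frac{ds}{T_b(X_s)}\le kt+\sup_\cD u_z<\infty ,
\]
which proves the first claim. The gradients $\nabla T_b$ are bounded on $\cD$. Hence, on
$\{\tau<\infty\}$, the drift in \eqref{eq:norm} is absolutely integrable over $[0,\tau)$, and
$X_t$ converges as $t\uparrow\tau$. The limit is on $\partial\cD$ by the definition of $\tau_j$.
\end{proof}

\subsection{Corners and unattainable faces}
We begin by checking that the faces meet transversally.

\begin{lemma}\label{lem:indep}
For every $z\in\overline\cD$, the vectors $\nabla T_a(z)$, $a\in S(z)$, are linearly
independent.
\end{lemma}
\begin{proof}
Suppose that $\sum_ac_aC_a\nabla T_a(z)=0$, where $c_a=0$ for $a\notin S(z)$. By \eqref{eq:T},
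this means that $\sum_ac_a(\theta_a-v_a\cdot\xi_a)=0$ for all variations $\xi_a$ of $p_a$ and
$\theta_a$ of $E_a$ with $\sum_a\xi_a=0$ and $\sum_a\theta_a=0$. Therefore $c_1=\dots=c_n$ and
$c_1v_1=\dots=c_nv_n$. If $c_1\ne0$, then all temperatures vanish at $z$ and all velocities
agree. The velocities are then zero, because $\sum_ap_a=0$, and this contradicts $E>0$.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $S\subset[n]$ satisfy $\nu:=|S|+\sum_{a\in S}\alpha_a\ge2$. Then the event
\[
 \cA_S=\{\tau<\infty,\ S(X_{\tau-})=S\}
\]
has probability zero.
\end{lemma}
\begin{proof}
$\diamond$ Step A (the test function): Let $\bT=(T_a)_{a\in S}$ and $r=|\bT|$. Let $J$ be the
matrix with rows $\nabla T_a$, $a\in S$, and let $G=JJ^\tp$ be the Gram matrix. The matrix
$G+r^2I$ is positive definite on all of $\overline\cD$. This is clear where $r>0$, and it follows
from Lemma~\ref{lem:indep} where $r=0$. So we may define, smoothly on a neighbourhood of
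$\overline\cD$,
\[
 A=(G+r^2I)^{-1},\qquad q=\bT\cdot A\bT .
\]
By compactness, $q$ lies between two positive constant multiples of $r^2$, and all the $O$-terms
below are uniform on $\cD$. We have $GA=I-r^2A=I+O(r^2)$ and $\nabla q=2J^\tp A\bT+O(r^2)$.
Consequently,
\begin{align*}
 J\nabla q&=2GA\bT+O(r^2)=2\bT+O(r^2),\\
 |\nabla q|^2&=4A\bT\cdot GA\bT+O(r^3)=4q+O(r^3),\\
 \Delta q&=2\tr(GA)+O(r)=2|S|+O(r).
\end{align*}
In the last line we used that every other term of $\Delta q$ contains an undifferentiated
component of $\bT$. The first line says that $\nabla T_b\cdot\nabla q=2T_b+O(r^2)$ for $b\in S$,
while $\nabla T_b\cdot\nabla q=O(r)$ for $b\notin S$. Hence
\begin{align*}
 \cL\log q&=\frac{\Delta q}q-\frac{|\nabla q|^2}{q^2}
   +\sum_b\alpha_b\frac{\nabla T_b\cdot\nabla q}{T_b\,q}\\
 &=\frac{2(\nu-2)}q+O\Big(\frac1r+\sum_{b\in S}\frac1{T_b}+\frac1r\sum_{b\notin S}\frac1{T_b}\Big).
\end{align*}
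Since $\nu\ge2$ and $r\ge T_a$ for $a\in S$, there is a constant $C$ such that
\begin{equation}\label{eq:logq}
 \cL\log q\ge-C\Big(\sum_{a\in S}\frac1{T_a}\Big)\Big(1+\sum_{b\notin S}\frac1{T_b}\Big)
 \qquad\text{on }\cD .
\end{equation}

\noindent$\diamond$ Step B (McKean's argument): Let $M=M^{\log q}$ be as in \eqref{eq:ito}. On
$\cA_S$, the temperatures $T_b(X_t)$ with $b\notin S$ are bounded away from zero on $[0,\tau)$.
By \eqref{eq:logq} and Lemma~\ref{lem:limit}, the integral $\int_0^t\cL\log q(X_s)\,ds$ is
therefore bounded below on $[0,\tau)$. On the other hand, $\log q(X_t)\to-\infty$. Thus
\begin{equation}\label{eq:diverge}
 M_t\to-\infty\quad\text{as }t\uparrow\tau,\qquad\text{almost surely on }\cA_S .
\end{equation}
For an integer $l\ge1$, let $\zeta_l=\inf\{t<\tau:M_t\ge l\}$, with $\inf\emptyset=\infty$. The
random variables $l-M_{j\wedge\tau_j\wedge\zeta_l}$ are nonnegative and have mean $l$. By Fatou's
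lemma, their lower limit as $j\to\infty$ is almost surely finite, for every $l$. But a path
satisfying \eqref{eq:diverge} is bounded above, so it has $\zeta_l=\infty$ for some $l$, and for
this $l$ the lower limit is $+\infty$. Hence $\PP(\cA_S)=0$.
\end{proof}

\begin{remark}
The number $\nu$ plays the role of a Bessel dimension. For $S=\{a\}$ it equals $1+1/\eps_a$,
the value found heuristically in \cite[Remark~4.8]{HHRY}.
\end{remark}

\subsection{Attainable faces}

\begin{lemma}\label{lem:hit}
If $\alpha_a<1$ for some $a$, then there are a bounded function $F\in C^2(\cD)$ and a constant
$c>0$ such that $\cL F\ge c$ on $\cD$.
\end{lemma}
\begin{proof}
Let $z\in\overline\cD$ be the state with zero momenta, $E_a=0$ and $E_b=E/(n-1)$ for $b\ne a$.
Then $S(z)=\{a\}$, and $\nabla T_a(z)\ne0$ by Lemma~\ref{lem:indep}. We write $u=u_z$. All sets
below are subsets of $\cD$.

\smallskip
\noindent$\diamond$ Step A (near $z$): Put $\gamma=(1-\alpha_a)/2>0$ and $w=T_a^\gamma+u$. Near
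$z$ the other temperatures are bounded away from zero, so
$\cL T_a=\alpha_a|\nabla T_a|^2/T_a+O(1)$. Since $\alpha_a+\gamma-1=-\gamma$, the chain rule and
\eqref{eq:u} give
\[
 \cL w\le\gamma T_a^{\gamma-2}\big(-\gamma|\nabla T_a|^2+O(T_a)\big)+k\longrightarrow-\infty
 \qquad\text{as }x\to z .
\]
As $w\ge|x-z|^2$, we can choose $\lambda>0$ such that $\cL w\le-1$ on $\{w<2\lambda\}$. The
function $\Phi=(2\lambda-w)_+^3$ is bounded and belongs to $C^2(\cD)$, and
\[
 \cL\Phi=-3(2\lambda-w)_+^2\,\cL w+6(2\lambda-w)_+|\nabla w|^2\ge3(2\lambda-w)_+^2 .
\]
Because $w\to0$ as $x\to z$, there is $\delta>0$ with $w\le\lambda$ on $\{u\le\delta\}$. Thus
\begin{equation}\label{eq:Phi}
 \cL\Phi\ge0\ \text{ on }\cD,\qquad \cL\Phi\ge3\lambda^2\ \text{ on }\{u\le\delta\}.
\end{equation}

\noindent$\diamond$ Step B (away from $z$): Put $N=(k+1)/(4\delta)$ and $\Psi=e^{-Nu}$. From
$|\nabla u|^2=4u$ and \eqref{eq:u} we get $\cL\Psi\ge N\Psi\,(4Nu-k)$. With
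$c=N\exp(-N\sup_\cD u)>0$, it follows that
\begin{equation}\label{eq:Psi}
 \cL\Psi\ge-Nk\ \text{ on }\cD,\qquad \cL\Psi\ge c\ \text{ on }\{u\ge\delta\}.
\end{equation}
By \eqref{eq:Phi} and \eqref{eq:Psi}, the function $F=\Psi+\frac{c+Nk}{3\lambda^2}\,\Phi$
satisfies $\cL F\ge c$ on $\cD$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pos}}\label{sec:proof}
Fix any initial state $x\in\cD$. Lemma~\ref{lem:avoid} applies to every set $S$ with $|S|\ge2$,
and to every $S=\{b\}$ with $\eps_b\le1$. There are finitely many such sets. Together with
Lemma~\ref{lem:limit}, this shows that almost surely on $\{\tau<\infty\}$,
\begin{equation}\label{eq:exit}
 X_{\tau-}\text{ exists, lies on }\partial\cD,\text{ and }S(X_{\tau-})=\{b\}
 \text{ for some $b$ with }\eps_b>1 .
\end{equation}

\noindent$\bullet$ (First assertion): If $\max_a\eps_a\le1$, then \eqref{eq:exit} is impossible.
Hence $\tau=\infty$ almost surely. The unique local strong solution is therefore global, and it
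never leaves $\cD$.

\smallskip
\noindent$\bullet$ (Second assertion): If $\max_a\eps_a>1$, we apply \eqref{eq:dynkin} to the
function $F$ of Lemma~\ref{lem:hit}. Letting $j,t\to\infty$, we find
\[
 \EE_x\tau\le c^{-1}\big(\sup_\cD F-\inf_\cD F\big)<\infty ,
\]
and the bound does not depend on $x$. So $\tau<\infty$ almost surely, and \eqref{eq:exit} gives
the remaining claims. \qed

\section{Conclusion}\label{sec:concl}
We have derived the sharp positivity theorem of~\cite{HHRY} from It\^o's formula. The model
enters mainly through two facts: the temperatures are concave, and their zero sets meet
transversally. The Einstein distribution and the Markov property play no part, and the proof
works for arbitrary positive exponents $\alpha_a$ in \eqref{eq:norm}. It therefore also gives
the threshold expected in \cite[Remark~3.9(3)]{HHRY} for modified reference measures. We have
not revisited the other theorems of~\cite{HHRY}, on equilibrium, relaxation and Galilean
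covariance.

\end{document}
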